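\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}

\begin{document}
\title{A short proof that large sets of units modulo $n$ are complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A set $A$ of units of $\Z_n$ is {\em complete} when each residue is the
sum of a nonempty subset of $A$. Settling a conjecture of Vu,
Hamidoune, Llad\'o and Serra showed that this happens as soon as
$|A|>1+2\sqrt{n-4}$, where $n\ge 5$.

We give a shorter, self-contained proof. It rests on one inequality
that remains valid when the subset sums fill slightly more than half of
the group, and it needs neither the approximations nor the case
analysis of the original argument.
\end{abstract}

\section{Introduction}

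Throughout, $\Z_n$ is the group of residues modulo $n$, and a
{\em unit} is a residue coprime to $n$. For $X\subset \Z_n$ put
$$
S_X=\Big\{\sum_{y\in Y}y \ \Big|\ \emptyset\ne Y\subset X\Big\},
\qquad S_X^0=S_X\cup\{0\}.
$$
A set $X$ of units is {\em complete} if $S_X=\Z_n$, and
{\em antisymmetric} if $X\cap(-X)=\emptyset$.

For prime $n$, Erd\H{o}s and Heilbronn \cite{EH} found a constant $c$
such that every set of more than $c\sqrt n$ units is complete. Olson
\cite{OLS} obtained the best constant, $c=2$, and Dias da Silva and
Hamidoune \cite{DH} refined his result. Vu \cite{VU} showed that some
constant works for composite $n$ too, and conjectured that $2+o(1)$
does. DeVos, Goddyn, Mohar and \v{S}\'amal \cite{DGMS} reached $c=8$.
The conjecture was settled by the theorem that we reprove here.

\begin{theorem}[Hamidoune, Llad\'o and Serra \cite{HLS}]\label{main}
Let $n\ge 5$. Every set $A$ of units of $\Z_n$ with
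$|A|>1+2\sqrt{n-4}$ is complete.
\end{theorem}

Our references to \cite{HLS} are to its arXiv version. The condition
$n\ge5$ is not written there, but it is necessary: the bound is
undefined for $n<4$, and $\{1,3\}\subset\Z_4$ has no subset with sum
$2$.

The plan of the proof comes from \cite{EH,OLS}, and the use of Chowla's
theorem to reach composite $n$ comes from \cite{HLS}. One splits $A$
into two antisymmetric halves. If a half has $a$ elements and $b$
subset sums, an average over translations finds an element whose
removal destroys nearly $a$ of these sums, and induction bounds $b$
from below. Later forms of this average appear in \cite{BGGH,HLZ,LIU}.

What is new is the range of the average. It is taken over $2b-3$
nonzero translations in \cite{HLS}, and over $2b-a+1$ translations,
zero included, here. This removes three parts of the earlier proof.
\begin{itemize}
\item The average collapses to $b^2/a$ and gives the bound
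$a-a(a-1)/b$ at once. There is no division with remainder and no
rational function to approximate.
\item That bound goes into the induction as it stands. It is not
rounded first, so no quadratic lower bound on $b$ has to be checked
before using it.
\item The bound holds for $2b<n+a$, rather than for $2b\le n+2$. This
is just the room needed to apply it to both halves, even when their
sizes differ. The separate treatment of odd $|A|$, which used the
average a second time to move an element from one half to the other,
disappears.
\end{itemize}
The approximation that we avoid also contains a slip. Lemma 3.1 of
\cite{HLS} asserts a strict bound $a-a(a-3)/b$, which fails for the set
$\{1,2,3\}$ and its seven subset sums modulo a large prime. Liu
\cite[Section 3]{LIU} noticed the same slip in \cite{BGGH}, and derived
the expression $a-a(a-1)/b$ in a related setting with $b\le n/2$.

\section{Some tools}

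Only two classical facts are needed, and both are proved below.

\begin{theorem}[Chowla \cite{CHO}]\label{chowla}
Let $X\subset\Z_n$ be nonempty, and let $Y$ consist of $0$ and some
units. Then $|X+Y|\ge\min(n,|X|+|Y|-1)$.
\end{theorem}

\begin{proof}
We induct on $|Y|$, and may suppose that $|Y|\ge2$ and $X\ne\Z_n$. A
nonzero $y\in Y$ generates $\Z_n$, so $x+y\notin X$ for some $x\in X$.
The sets $X'=X\cup(x+Y)$ and $Y'=Y\cap(X-x)$ satisfy
$$
0\in Y'\subsetneq Y,\qquad |X'|+|Y'|=|X|+|Y|,\qquad X'+Y'\subset X+Y.
$$
Apply the induction hypothesis to them.
\end{proof}

For $B\subset\Z_n$ and $z\in\Z_n$, let
$\lambda_B(z)=|(B+z)\setminus B|$.

\begin{lem}[Erd\H{o}s and Heilbronn \cite{EH}, Olson \cite{OLS}]
For all $B,E\subset\Z_n$ and $y,z\in\Z_n$,
\begin{align}
\lambda_B(y\pm z)&\le\lambda_B(y)+\lambda_B(z),\label{eq:triangle}\\
\sum_{z\in E}\lambda_B(z)&\ge |B|\,(|E|-|B|).\label{eq:average}
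\end{align}
\end{lem}

\begin{proof}
The symmetric difference of $B+y$ and $B+y\pm z$ has $2\lambda_B(z)$
elements, so (\ref{eq:triangle}) is the triangle inequality for
symmetric differences. For (\ref{eq:average}), note that
$\lambda_B(z)=|B|-|B\cap(B+z)|$ and that
$\sum_{z\in\Z_n}|B\cap(B+z)|=|B|^2$.
\end{proof}

\section{The main result}

We begin with the inequality announced in the introduction.

\begin{lem}\label{remove}
Let $T$ be an antisymmetric set of $a\ge1$ units of $\Z_n$, and let
$b=|S_T^0|$. If $2b<n+a$, then some $x\in T$ satisfies
$$
b-|S^0_{T\setminus\{x\}}|\ \ge\ a-\frac{a(a-1)}{b}\ >\ 0.
$$
\end{lem}

\begin{proof}
Write $B=S_T^0$, and let $\alpha$ be the largest value of
$b-|S^0_{T\setminus\{x\}}|$ over $x\in T$. For each $x\in T$ the set
$S^0_{T\setminus\{x\}}+x$ lies in $B\cap(B+x)$, so
$\lambda_B(x)\le\alpha$. Let $d(z)$ be the least number of terms from
$T\cup(-T)$, repetitions allowed, that add up to $z$; in particular
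$d(0)=0$. By (\ref{eq:triangle}),
$$
\lambda_B(z)\le\alpha\, d(z)\qquad\mbox{for all } z\in\Z_n .
$$

Since $B\supset T\cup\{0\}$ we have $b>a$, and so $0<2b-a+1\le n$. List
the residues in nondecreasing order of $d$, let $E$ consist of the
first $2b-a+1$ of them, and let $m$ be the largest value of $d$ on $E$.

For $0\le j<m$, the set $\{z\mid d(z)\le j\}$ is a proper subset of
$E$. It is the sum of $j$ copies of $T\cup(-T)\cup\{0\}$, a set of size
$2a+1$, so it has at least $2aj+1$ elements by Theorem \ref{chowla}.
Thus at most $2b-(2j+1)a$ elements of $E$ have $d(z)>j$. Summing over
$j$,
$$
\sum_{z\in E}d(z)\le\sum_{j=0}^{m-1}\big(2b-(2j+1)a\big)
=2bm-am^2\le\frac{b^2}{a},
$$
the last step being $(b-am)^2\ge0$. Now (\ref{eq:average}) gives
$$
0<b(b-a+1)\le\sum_{z\in E}\lambda_B(z)\le\frac{\alpha b^2}{a},
$$
and the lemma follows on multiplying by $a/b^2$.
\end{proof}

Removing one element at a time, we can count the subset sums.

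\begin{lem}\label{count}
Let $T$ be an antisymmetric set of $a\ge2$ units of $\Z_n$, and let
$b=|S_T^0|$. If $2b<n+a$, then $b\ge\binom a2+3$.
\end{lem}

\begin{proof}
If $T=\{x,y\}$, the four sums $0,x,y,x+y$ are distinct. Let $a\ge3$,
take $x$ as in Lemma \ref{remove}, and put
$b'=|S^0_{T\setminus\{x\}}|$. Then $b'<b$, so $2b'<n+a-1$, and
induction on $a$ gives $b'\ge\binom{a-1}{2}+3$. With $q=\binom a2$ we
obtain
$$
b\ \ge\ b'+a-\frac{2q}{b}\ \ge\ q+4-\frac{2q}{b}.
$$
Equivalently, $(b-2)(b-q-2)\ge4$. As $b>2$, this forces $b\ge q+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=|A|$. Since $n\ge5$, we have $k\ge4$, and no unit equals its
negative. List $A$ so that opposite elements are adjacent, and deal the
list alternately into two sets $A_1$ and $A_2$. Both are antisymmetric,
and their sizes $a_1,a_2\ge2$ differ by at most one. Put
$b_i=|S^0_{A_i}|$, and number the sets so that $b_1\le b_2$.

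Suppose that some residue $g$ is missing from $S_A$. Then $S_{A_1}$ and
$g-S^0_{A_2}$ are disjoint, whence
\begin{equation}\label{eq:room}
b_1+b_2\le n+1.
\end{equation}
In particular $2b_1<n+a_1$, so $b_1\ge\binom{a_1}{2}+3$ by Lemma
\ref{count}. We also have $b_2\ge\binom{a_2}{2}+3$. For otherwise
$$
b_2-b_1<\binom{a_2}{2}-\binom{a_1}{2}\le a_2-1;
$$
adding (\ref{eq:room}) gives $2b_2<n+a_2$, and Lemma \ref{count} yields
the bound after all. Therefore
$$
n+1\ \ge\ \binom{a_1}{2}+\binom{a_2}{2}+6\ \ge\ \frac{k(k-2)}{4}+6,
$$
because $a_1^2+a_2^2\ge k^2/2$. This says that $(k-1)^2\le4n-19$,
whereas $(k-1)^2>4n-16$ by hypothesis.
\end{proof}

\begin{remark}
For prime $n$ there is a still shorter argument, independent of the one
above. Let $A$ be a set of $k\ge1$ units, and let $r(z)$ count the
two-element subsets of $A\cup\{0\}$ with sum $z$. These subsets are
pairwise disjoint, so $r(z)\le(k+1)/2$. Let $P_1,\dots,P_m$ be the
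nonempty sets among the $P_i=\{z\mid r(z)\ge2i-1\}$, $i\ge1$. Then
$$
m\le\frac{k+3}{4},\qquad
\sum_{i=1}^m|P_i|=\sum_z\Big\lceil \frac{r(z)}2\Big\rceil
\ge\frac{k(k+1)}4 .
$$
Any $z_1\in P_1,\dots,z_m\in P_m$ can be represented in turn by
disjoint pairs, since the first $i-1$ pairs meet at most $2i-2$ of the
pairs with sum $z_i$. Hence $P_1+\dots+P_m\subset S_A$. Theorem
\ref{chowla}, applied to translates of the $P_i$, gives
$|S_A|\ge\min(n,(k^2+1)/4)$. So $A$ is complete when
$k\ge\sqrt{4n-4}$, which is Olson's theorem. The greedy choice of
disjoint representations is a familiar device; compare \cite{SAR}. This
argument does not cover composite $n$, where the nonzero differences
within $P_i$ need not be units.
\end{remark}

\end{document}
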